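\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vect}{Vect}
\DeclareMathOperator{\ext}{ext}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
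\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}

\title{Shuffle relations and It\^o--Stratonovich conversion\\ for stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to regularity structures the theorem of Hairer and Kelly which turns branched rough paths into geometric ones. For a parabolic operator on the torus, with its causal Green function, every admissible model is the pullback, by an explicit map on decorated trees, of a model satisfying the Leibniz rule. The new model has one more noise for each product of negative degree, and the equations driven by the first model become Stratonovich equations for the second. The proof rests on two results about the algebra which replaces the shuffle algebra, valid for every operator with constant coefficients in every dimension: all relations between tree integrals come from integration by parts, and products of tree integrals form a projective module over the ring of derivatives. We also show that the models satisfying the Leibniz rule are the limits of canonical lifts of smooth complex noises.
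\end{abstract}

\section*{Introduction}

The iterated integrals of a smooth path satisfy the shuffle relations, and no other universal relation \cite{Chen,Ree}. These relations are the integrated form of the Leibniz rule. A rough path which satisfies them is called weakly geometric, and is a limit of smooth paths \cite{FV}. It\^o integrals do not satisfy them. They belong to the theory of branched rough paths \cite{Gubinelli}, where words are replaced by rooted trees, that is, by the free pre-Lie algebra \cite{CL}. Hairer and Kelly \cite{HK} reduced the second theory to the first. Every branched rough path is the pullback of a geometric rough path with more components, and every equation driven by it is a Stratonovich equation with more noises; see also \cite{BC}.

For a stochastic PDE $Lu=f(u,\xi)$, the role of branched rough paths is played by the models of regularity structures \cite{Hairer,BHZ}. Bruned and Manchon \cite{BM} obtained the algebra of their decorated trees by deforming a free multiple pre-Lie algebra. Bruned and Katsetsiadis \cite{BK1} included the polynomial generators by means of a post-Lie algebra. Foissy \cite{Foissy} explained both constructions through tree-compatible maps, and gave an explicit isomorphism between the deformed product and the free one.

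The integrals represented by these trees are not free. If $L=\partial_0-\partial_1^2-\cdots-\partial_d^2$ and $I=L^{-1}$, then
\begin{equation}\label{eqshuffle}
I(\tau)I(\sigma)=I\Big(\tau I(\sigma)+\sigma I(\tau)-2\sum_{i=1}^d\partial_iI(\tau)\,\partial_iI(\sigma)\Big).
\end{equation}
For $d=0$, this is the recursion defining the shuffle product. For $d\geq1$, the right-hand side contains new products of the same kind as the left-hand side, so trees are no longer reduced to words, and it is not clear whether other relations exist. Hairer observed that lifts of smooth noises are in general not dense among admissible models, because the trees do not encode the Leibniz rule \cite[Remark 8.30]{Hairer}. The closest result to a Hairer--Kelly theorem is due to Bruned and Katsetsiadis \cite{BK2}, who identify the deformed Butcher--Connes--Kreimer Hopf algebra with a quotient of a shuffle Hopf algebra. This describes the algebra which governs recentring. It does not give the Leibniz rule for the distributions of the model.

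We prove here the theorem at the level of models and of equations. Call a model \emph{geometric} if it commutes with derivatives and respects the relations $LI=\id$ and $I\partial_i=\partial_iI$ at every place in a tree. Our main result, Theorem \ref{theoconversion}, states that every admissible model $\bPi$ can be written
\[
\bPi=\widetilde\bPi\circ\Psi ,
\]
where $\Psi$ is an explicit map on trees and $\widetilde\bPi$ is a geometric model with a new noise $\xi_\sigma$ for each product $\sigma$ of negative degree. By Corollary \ref{corequation}, the equation $Lu=f(u,\xi)$ driven by $\bPi$ has the same solutions as the equation
\[
Lu=f(u,\xi)+\sum_\sigma f_\sigma(u)\,\xi_\sigma
\]
driven by $\widetilde\bPi$, where the $f_\sigma$ are the elementary differentials. In the subcritical case, the sum is finite.

The difficulty is to construct geometric models. For paths, this is the Lyons--Victoir theorem \cite{LV}. Admissible models can be extended one tree at a time \cite{Hairer,ST,BH}, but a geometric model has to solve all the differential relations between trees simultaneously. We therefore determine these relations. Evaluated on plane waves, a tree gives a rational function of the frequencies, called its symbol. Theorem \ref{theoalgebra} states, for any operator $L$ with constant coefficients:
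\begin{itemize}
\item An expression with zero symbol vanishes as a consequence of the Leibniz rule and of the invertibility of $L$.
\item A sum of products whose symbol vanishes at zero total frequency is a divergence of products.
\item The products form a projective module over $\K[\partial_0,\ldots,\partial_d]$.
\end{itemize}
The first point gives the analogue of Chen's theorem (Corollary \ref{corchen}). The third one plays the role of the Lyndon basis, and gives the extension theorem (Corollary \ref{corLV}). The second one is used in Theorem \ref{theodensity}, which identifies geometric models with limits of canonical lifts. All three follow from one lemma on laminar families of sets, proved with Bernstein's theorem on modules over the Weyl algebra.

Several tools are borrowed. Symbols are classical for integrable systems \cite{MNW} and, for $d=0$, in mould calculus \cite{Chapoton}. The recursion defining $\Psi$ is that of Bruned's preparation maps \cite{Bruned}, with noises in place of constants, and its action on equations parallels that of renormalisation \cite{BCCH}. The use of oscillating noises to produce counterterms comes from support theorems \cite{CF,HS}.

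We work with periodic distributions supported in positive times, and with the exact Green function, since \eqref{eqshuffle} fails for a truncated kernel. As for rough paths, the model $\widetilde\bPi$ depends on choices. The conversion theorem holds over $\R$ and over $\C$, whereas the density theorem needs complex noises.

Section \ref{secconstruction} introduces trees, their relations and their symbols, and Section \ref{secrelations} proves the algebraic theorem. Geometric models are constructed in Section \ref{secmodels}. The conversion theorem is proved in Section \ref{secconversion}, and the results on smooth noises in Section \ref{seclifts}. Section \ref{secexamples} gives examples. The appendix proves the versions of the reconstruction and Schauder estimates that we use.

\begin{notation}
\begin{enumerate}
\item The base field $\K$ has characteristic zero, $d\geq0$ is fixed, and $V=\K^{d+1}$. We write $\epsilon_0,\ldots,\epsilon_d$ for the canonical basis of $\N^{d+1}$, $\K[\partial]=\K[\partial_0,\ldots,\partial_d]$ and $[n]=\{1,\ldots,n\}$.
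\item We fix a nonconstant polynomial $P$ on $V$ and put $L=P(\partial)$. The set $\Lab$ of labels of the noises is at most countable.
\end{enumerate}
\end{notation}

\section{Construction}\label{secconstruction}

\subsection{Decorated trees and their relations}

\begin{definition}
Let $\cF$ be the commutative unital algebra freely generated by $X_0,\ldots,X_d$, the noises $\Xi_{l,a}$ and the planted trees $I_a\tau$. Here $l\in\Lab$, $a\in\N^{d+1}$, and $\tau$ is, recursively, a monomial of $\cF$ in which a noise appears. Monomials are called \emph{trees}. The \emph{level} of a tree is its total number of noises, and $\cF^+$ is the span of the trees of positive level.
\end{definition}

The monomial $X^b\prod\Xi_{l_i,c_i}\prod I_{a_j}\tau_j$ is the tree whose root carries $b$ and the noises, and is joined to the root of $\tau_j$ by an edge decorated by $a_j$. We extend $I_a$ linearly, by zero on $\K[X]$, and we write $I=I_0$ and $\Xi_l=\Xi_{l,0}$. Commuting derivations of $\cF$ are defined by
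\[
\partial_iX_j=\delta_{i,j},\qquad \partial_i\Xi_{l,a}=\Xi_{l,a+\epsilon_i},\qquad\partial_iI_a\tau=I_{a+\epsilon_i}\tau .
\]

\begin{definition}
We denote by $\cJ$ the smallest ideal of $\cF$ which is stable under $I$ and the $\partial_i$, and which contains $I\partial_i\tau-\partial_iI\tau$ and $LI\tau-\tau$ for all $\tau\in\cF^+$.
\end{definition}

For example, \eqref{eqshuffle} holds modulo $\cJ$, as one sees by applying $IL$ to its left-hand side.

A \emph{differential algebra} will be a commutative algebra, not necessarily unital, with $d+1$ commuting derivations. It is an \emph{$L$-algebra} if $L$ acts bijectively on it. Morphisms of differential algebras between $L$-algebras commute with $L^{-1}$. Let $A=\bigoplus_{n\geq1}A_n$ be the free $L$-algebra on the $\Xi_l$, graded by the level. We consider the differential algebras
\[
\cT=\K[X]\otimes(\K\oplus A),\qquad \cT^+=\K[X]\otimes A .
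\]

\begin{lemma}\label{lempi}
There is a surjective morphism of differential algebras $\pi:\cF\to\cT$, with kernel $\cJ$, which fixes the $X_i$ and the $\Xi_l$ and satisfies $\pi I=L^{-1}\pi$ on $\cF^+$.
\end{lemma}

\begin{proof}
On $\cT^+$, $L$ is the sum of $\id\otimes L$ and of an operator lowering the degree in $X$, so it is bijective. Hence $\pi$ is defined recursively, and it vanishes on $\cJ$. Conversely, $\cF^+/\cJ$ is an $L$-algebra, which gives a morphism $A\to\cF^+/\cJ$. Its $\K[X]$-linear extension $\cT\to\cF/\cJ$ commutes with the derivations, hence with $L^{-1}$ on $\cT^+$. The two morphisms are inverse to each other on generators, so everywhere.
\end{proof}

\subsection{Symbols and products}

\begin{notation}
For $z=(z_1,\ldots,z_n)\in V^n$ and $S\subseteq[n]$, we put $z_S=\sum_{j\in S}z_j$ and $P_S=P(z_S)$. On functions of $z$, we let $\partial^a$ act as multiplication by $z_{[n]}^a$. We put $D=\vect(\Xi_l\mid l\in\Lab)$.
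\end{notation}

With the concatenation product, the sum of the spaces of coinvariants $(\K(V^n)\otimes D^{\otimes n})_{\sym_n}$, $n\geq1$, is an $L$-algebra. The morphism from $A$ which sends $\Xi_l$ to $1\otimes\Xi_l$ is the \emph{symbol map}.

Let $\tau\in A_n$ and $\bl=(l_1,\ldots,l_n)\in\Lab^n$. We sum a representative of the symbol of $\tau$ over $\sym_n$, and denote by $s_\bl(\tau)\in\K(V^n)$ the coefficient of $\Xi_{l_1}\otimes\cdots\otimes\Xi_{l_n}$ in the result. In other words, if each $\Xi_l$ is replaced by $\sum_{j:l_j=l}t_je^{z_j\cdot x}$, the coefficient of $t_1\cdots t_n$ in $\tau$ is $s_\bl(\tau)e^{z_{[n]}\cdot x}$.

\begin{example}
For three different labels, $s_{(1,2,3)}\big(\Xi_3\,I_a(\Xi_2I\Xi_1)\big)=\dfrac{(z_1+z_2)^a}{P(z_1)P(z_1+z_2)}$.
\end{example}

\begin{definition}\label{defB}
We put $B_1=\K[\partial]\otimes D$. For $n\geq2$, let $A_{<n}=A_1\oplus\cdots\oplus A_{n-1}$. In the symmetric algebra of $A_{<n}$, we identify the formal product of $\sigma\in A_p$ and $\sigma'\in A_q$ with $\sigma\sigma'$ whenever $p+q<n$. The component of level $n$ of the quotient is denoted by $B_n$.
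\end{definition}

There is a natural $\K[\partial]$-linear map $B_n\to A_n$. Let $\Gamma$ be a $\K[\partial]$-linear map from $A_{<n}$ to a differential algebra, multiplicative on products of level less than $n$. By construction, $\sigma\sigma'\mapsto\Gamma\sigma\,\Gamma\sigma'$ defines a $\K[\partial]$-linear map on $B_n$, which we denote by $\Gamma^\sharp$.

\section{Relations between tree integrals}\label{secrelations}

\subsection{Laminar families}

We fix $n\geq2$. A family of sets is \emph{laminar} if any two of its members are disjoint or nested. In this subsection, $S$ runs over the nonempty proper subsets of $[n]$, and $\cN$ over the laminar families of such subsets. We put $\mathsf P=\prod_SP_S$.

Let $\Lambda$ be an affine subspace of $V$, let $E_\Lambda=\{z\in V^n\mid z_{[n]}\in\Lambda\}$, and let $R^\Lambda=\K[E_\Lambda]$. This is a polynomial ring. Each $P_S$ is nonzero in it, as $z_S$ maps $E_\Lambda$ onto $V$. We put
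\[
R^\Lambda_\cN=R^\Lambda[P_S^{-1}\mid S\in\cN],\qquad M^\Lambda=\operatorname*{colim}_{\cN}R^\Lambda_\cN .
\]
Thus $M^\Lambda$ is the quotient of the $R^\Lambda$-module $\bigoplus_\cN R^\Lambda_\cN$ which identifies $R^\Lambda_\cN$ with its image in $R^\Lambda_{\cN'}$ for $\cN\subseteq\cN'$.

\begin{lemma}\label{lemlaminar}
The natural map $M^\Lambda\to R^\Lambda[\mathsf P^{-1}]$ is injective.
\end{lemma}

\begin{proof}
We omit $\Lambda$. The map becomes bijective when $\mathsf P$ is inverted, so it is enough to prove that $M$ is torsion-free. Suppose that $M$ has an associated prime $\p\neq0$.

All the $R_\cN$, and therefore $M$, are modules over the Weyl algebra of differential operators on $E_\Lambda$. By Bernstein's theorem \cite{Bernstein}, \cite[Chapter 10]{Coutinho}, $R[g^{-1}]$ has finite length over this algebra for every nonzero $g\in R$. A simple module over the Weyl algebra has exactly one associated prime in $R$, because the elements killed by a power of a given ideal form a submodule. We say that a prime \emph{occurs} in a module of finite length if it is associated to one of its composition factors. Only finitely many primes occur.

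The prime $\p$ occurs in $M$, hence in some $R_\cN$. We choose $\cN$ minimal. It is not empty, as $R$ is simple and torsion-free. Let $S$ be a member of $\cN$ which is minimal for inclusion. Then $\p$ occurs in $R_\cN/R_{\cN\setminus\{S\}}$, on which $P_S$ is locally nilpotent. So $P_S\in\p$.

Let $\mathcal Z=\{S'\mid P_{S'}\in\p\}$. We claim that every $S'\in\mathcal Z$ contains $S$ or is disjoint from it. Otherwise, take $i\in S\cap S'$ and $j\in S\setminus S'$. The group $V$ acts on $E_\Lambda$ by $z_i\mapsto z_i+v$, $z_j\mapsto z_j-v$. Every member of $\cN$ contains $S$ or is disjoint from it, so this action preserves $R_\cN$ and permutes the primes which occur in it. A divisible group acts trivially on a finite set, so $\p$ is invariant. Hence $P(z_{S'}+v)\in\p$ for all $v\in V$, and all the coefficients of this polynomial in $v$ belong to $\p$. One of them is a nonzero constant, which is absurd. This proves the claim.

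For any laminar family $\cN'$, we have $(R_{\cN'})_\p=(R_{\cN'\cap\mathcal Z})_\p$, and $(\cN'\cap\mathcal Z)\cup\{S\}$ is laminar by the claim. The maps
\[
(R_{\cN'})_\p\longrightarrow(R_{(\cN'\cap\mathcal Z)\cup\{S\}})_\p\longrightarrow M_\p,\qquad g\longmapsto g/P_S,
\]
are compatible with inclusions of families. They define an inverse of the multiplication by $P_S$ on $M_\p$. But $M_\p$ has a nonzero element killed by $\p$, and $P_S\in\p$. This is a contradiction.
\end{proof}

\begin{proposition}\label{propprojective}
The $\K[\partial]$-module $M^V$ is projective.
\end{proposition}

\begin{proof}
We write $M=M^V$, $R=R^V$ and $C=R[\mathsf P^{-1}]/M$. The component of highest degree of $\mathsf P$ does not vanish identically on $E_{\{0\}}$. So we can write $R=\K[\partial][y_1,\ldots,y_q]$, with linear coordinates $y_i$ for which $\mathsf P$ is, up to a scalar, monic in $y_1$. Then $R/(\mathsf P)$ is free over $\K[\partial]$. So is $R[\mathsf P^{-1}]$, which is filtered by the $\mathsf P^{-m}R$.

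Let $c\in V$, and let $\K_c$ be the corresponding residue field of $\K[\partial]$. Colimits commute with tensor products, so the successive quotients of $M$ by $\partial_0-c_0,\ldots,\partial_d-c_d$ are modules $M^\Lambda$. By Lemma \ref{lemlaminar}, each of these elements acts injectively on the preceding quotient. Hence $\Tor_j(M,\K_c)=0$ for $j>0$. The same lemma, for $\Lambda=\{c\}$, shows that $M\otimes\K_c\to R[\mathsf P^{-1}]\otimes\K_c$ is injective. Therefore $\Tor_j(C,\K_c)=0$ for $j>0$. This argument is valid over every extension of $\K$. By flat base change, $\Tor_j(C,\kappa(\q))=0$ for $j>0$ and for the residue field $\kappa(\q)$ of every prime $\q$ of $\K[\partial]$.

Suppose that $\Tor_{j+1}(C,-)=0$ for some $j>0$. Then $\Tor_j(C,\K[\partial]/\q)$ embeds in $\Tor_j(C,\kappa(\q))=0$ for all $\q$, so $\Tor_j(C,-)=0$. By descending induction from $j=d+1$, $C$ is flat. A countably presented flat module has projective dimension at most one \cite[Chapter I]{Lazard}. As $M$ is the kernel of a surjection from a free module onto $C$, it is projective.
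\end{proof}

\subsection{Structure of the free $L$-algebra}

\begin{theorem}\label{theoalgebra}
Let $n\geq1$.
\begin{enumerate}
\item The map $B_n\to A_n$ is injective, and $A_n=\bigcup_mL^{-m}B_n$.
\item An element $\tau\in A_n$ is zero if, and only if, $s_\bl(\tau)=0$ for all $\bl$.
\item An element $b\in B_n$ belongs to $\sum_i\partial_iB_n$ if, and only if, all the $s_\bl(b)$ vanish on $z_1+\cdots+z_n=0$.
\item The $\K[\partial]$-module $B_n$ is projective.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=1$ is immediate. Let $Y$ be a finite nonempty set with labels $(l_j)_{j\in Y}$, and let $\cN$ be a laminar family of nonempty subsets of $Y$, which may now contain $Y$. We define recursively a $\K[\partial]$-linear map
\[
\theta_{Y,\cN}:R_{Y,\cN}=\K[V^Y][P_S^{-1}\mid S\in\cN]\longrightarrow A_{|Y|}.
\]
\begin{itemize}
\item If $Y=\{j\}$ and $\cN=\emptyset$, it sends $z_j^a$ to $\partial^a\Xi_{l_j}$.
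\item If $Y\in\cN$, it is the unique extension of $\theta_{Y,\cN\setminus\{Y\}}$ to the localisation at $P_Y$.
\item Otherwise, the maximal members of $\cN$ and the remaining singletons form a partition $Y_1,\ldots,Y_r$ of $Y$, with $r\geq2$. Let $\cN_i$ be the set of members of $\cN$ contained in $Y_i$. Then $R_{Y,\cN}=\bigotimes_iR_{Y_i,\cN_i}$, and $\theta_{Y,\cN}$ is the product of the $\theta_{Y_i,\cN_i}$. In this case, the same formula defines a map to $B_{|Y|}$.
\end{itemize}
By induction and associativity, these maps are compatible with inclusions of families and with bijections of labelled sets. The span of their images contains the noises and is stable under products, derivations and $L^{-1}$, so it is $A$. It follows that $B_n$ is spanned by the images of the maps of the third kind, and that each element of $A_n$ is sent into the image of $B_n$ by a power of $L$.

For $n\geq2$, we have obtained maps
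\[
(M^V\otimes D^{\otimes n})_{\sym_n}\longrightarrow B_n\longrightarrow A_n\longrightarrow(\K(V^n)\otimes D^{\otimes n})_{\sym_n},
\]
of which the first is surjective. Their composition is induced by $M^V\to\K(V^n)$. It is injective, by Lemma \ref{lemlaminar} and by the exactness of coinvariants in characteristic zero. So the first map is bijective and the symbol is injective on $B_n$, which gives points 1 and 2. Moreover, $B_n$ is a direct summand of $M^V\otimes D^{\otimes n}$, so point 4 follows from Proposition \ref{propprojective}. Finally, $B_n/\sum_i\partial_iB_n=(M^{\{0\}}\otimes D^{\otimes n})_{\sym_n}$, and point 3 is Lemma \ref{lemlaminar} for $\Lambda=\{0\}$.
\end{proof}

\begin{remark}
No ellipticity or homogeneity is assumed, so the theorem applies to the wave and Schr\"odinger operators. It also covers finitely many operators at once, since inverting them amounts to inverting their product.
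\end{remark}

\section{Geometric models}\label{secmodels}

\subsection{Admissible models}

From now on, $\K$ is $\R$ or $\C$, and $L=\partial_0-Q(\partial_1,\ldots,\partial_d)$, where $Q$ is homogeneous of degree $\beta\geq1$ and $\operatorname{Re}Q(ik)<0$ for all real $k\neq0$. For $d=0$, we take $L=\partial_0$ and $\beta=1$.

\begin{notation}
\begin{enumerate}
\item We put $|a|=\beta a_0+a_1+\cdots+a_d$, $r\cdot x=(r^\beta x_0,rx_1,\ldots,rx_d)$ and $\|x\|=|x_0|^{1/\beta}+|x_1|+\cdots+|x_d|$. Degrees of polynomials refer to this scaling. We put $\varphi^r_x(y)=r^{-\beta-d}\varphi(r^{-1}\cdot(y-x))$ and $\varphi^r=\varphi^r_0$.
\item We fix numbers $\alpha_l<0$, $l\in\Lab$, such that no nonempty finite sum of them, with repetitions allowed, is an integer. The \emph{degree} is additive on products, with $|X^b|=|b|$, $|\Xi_{l,a}|=\alpha_l-|a|$ and $|I_a\tau|=|\tau|+\beta-|a|$. It passes to $\cT$, and is never an integer at a positive level.
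\item A \emph{period} is an element of $\{0\}\times(2\pi\Z)^d$. We denote by $\cD'_+$ the space of periodic distributions on $\R^{d+1}$ supported in $x_0\geq0$, and by $C^\infty_+$ its subspace of smooth functions. The operator $L$ has a continuous inverse on both. By triangularity, it is also bijective on $\K[x_1,\ldots,x_d]\,\cD'_+$.
\item We denote by $\cO^\gamma$ the space of families of distributions $(f_x)_{x\in\R^{d+1}}$ for which the seminorms
\[
\sup_{x\in K}\ \sup_{0<r\leq1}\ \sup_{\varphi\in\mathcal B}\ r^{-\gamma'}|\langle f_x,\varphi^r_x\rangle|
\]
are finite for all $\gamma'<\gamma$, all compact $K$ and all bounded $\mathcal B\subset C_c^\infty$. A single distribution is seen as a constant family.
\end{enumerate}
\end{notation}

We shall use two elementary facts. A single distribution in $\cO^\gamma$, with $\gamma>0$, is zero. A nonzero polynomial of degree less than $\gamma$ does not satisfy the bounds of $\cO^\gamma$ at any point $x$.

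\begin{definition}
\begin{enumerate}
\item The \emph{structure group} $\cG$ consists of the automorphisms $\Gamma$ of the differential algebra $\cF$ which fix the noises, such that $\Gamma X_i-X_i\in\K$, and such that $\Gamma I\tau-I\Gamma\tau$ is a polynomial of degree less than $|\tau|+\beta$ for each tree $\tau\in\cF^+$. It contains the translations $t_h$, which send $X$ to $X+h$ and commute with $I$.
\item A \emph{sector} is a set $\bT$ of trees, containing the $X^b$ and the $\Xi_l$, whose span is stable under $\cG$. We also require that the generators dividing a tree of $\bT$ belong to $\bT$, and that $\tau\in\bT$ whenever $X_i\tau\in\bT$ or $I_a\tau\in\bT$.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{admissible model} on a sector $\bT$ is a linear map $\bPi$ from $\vect(\bT)$ to distributions with the following properties, whenever the trees involved are in $\bT$.
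\begin{enumerate}
\item $\bPi1=1$, $\bPi(X_i\tau)=x_i\bPi\tau$ and $\bPi\Xi_{l,a}=\partial^a\bPi\Xi_l$.
\item If $\tau$ has positive level, then $\bPi\tau\in\K[x_1,\ldots,x_d]\,\cD'_+$, $\bPi I_a\tau=\partial^aL^{-1}\bPi\tau$, and $\bPi t_h\tau=(\bPi\tau)(\cdot+h)$ for every period $h$.
\item There exist $F_x\in\cG$, with $F_xX=X-x$, such that the maps $\Pi_x=\bPi F_x$ satisfy $\Pi\tau=(\Pi_x\tau)_x\in\cO^{|\tau|}$.
\end{enumerate}
Models are given the topology induced by the maps $\bPi\mapsto\Pi\tau$. A \emph{geometric model} is an admissible model on the set of all trees which vanishes on $\cJ$ and commutes with the $\partial_i$.
\end{definition}

By induction on the number of edges, the bounds at the point $x$ determine $F_x$ on $\bT$. This uniqueness gives, on $\bT$,
\begin{equation}\label{eqcovariance}
F_x=t_{-x}\ \text{ if }x_0<0,\qquad(\Pi_{x+h}\tau)(\cdot+h)=\Pi_x\tau\ \text{ if $h$ is a period.}
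\end{equation}
The usual bounds on $\Gamma_{xy}=F_x^{-1}F_y$ follow from the axioms, by the argument of Lemma \ref{lemGamma} below.

For $\xi\in(C^\infty_+)^\Lab$, the \emph{canonical lift} $\bPi^\xi$ is the algebra morphism on $\cF$ which satisfies the first two axioms and sends $\Xi_l$ to $\xi_l$.

\subsection{Models of finite order}

We shall construct geometric models level by level. Let $\cT_{\leq n}$ be the part of $\cT$ of level at most $n$. Let $\cG_n$ be the group of $\K[\partial]$-linear maps $\Gamma$ of $\cT_{\leq n}$ such that:
\begin{itemize}
\item $\Gamma1=1$, $\Gamma X_i-X_i\in\K$, and $\Gamma$ is multiplicative on products of level at most $n$.
\item For homogeneous $\tau\in A_m$, $\Gamma\tau-\tau$ is a sum of terms of level less than $m$ and of degree less than $|\tau|$.
\end{itemize}

Let $\Gamma\in\cG_{n-1}$. It induces $\Gamma^\sharp:B_n\to\cT_{\leq n}$; for $n=1$, we let $\Gamma^\sharp$ be the inclusion. By Theorem \ref{theoalgebra}, the component of $\Gamma^\sharp$ in $\cT^+$ has a unique $\K[\partial]$-linear extension $\Gamma^+:A_n\to\cT^+$. The extensions of $\Gamma$ to an element of $\cG_n$ are then given on $A_n$ by
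\begin{equation}\label{eqextension}
\tau\longmapsto\Gamma^+\tau+p(\tau),
\end{equation}
where $p:A_n\to\K[X]$ is any $\K[\partial]$-linear map which satisfies $\deg p(\tau)<|\tau|$ and agrees on $B_n$ with the polynomial component of $\Gamma^\sharp$.

\begin{definition}
Let $\bPi:A_1\oplus\cdots\oplus A_n\to\cD'_+$ be $\K[\partial]$-linear, extended to $\cT_{\leq n}$ by $\bPi1=1$ and $\bPi(X^b\tau)=x^b\bPi\tau$. It is a \emph{model of order $n$} if there exist $F_x\in\cG_n$, with $F_xX=X-x$, such that $\Pi\tau=(\bPi F_x\tau)_x\in\cO^{|\tau|}$ for all homogeneous $\tau$. The topology is defined as before.
\end{definition}

By \eqref{eqextension}, $F_x$ is again unique, and \eqref{eqcovariance} holds. There is exactly one model of order $0$.

\begin{lemma}\label{lemGamma}
Let $\tau\in\cT_{\leq n}$ be homogeneous. For all models of order $n$, $F_x\tau$ and $\Gamma_{xy}\tau$ lie in a finite-dimensional space depending only on $\tau$. The map $x\mapsto F_x\tau$ is continuous. For $\zeta<|\tau|$ and $\kappa>0$, the component of degree $\zeta$ of $\Gamma_{xy}\tau$ is, locally uniformly,
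\[
O\big(\|x-y\|^{|\tau|-\zeta-\kappa}\big).
\]
Moreover, $F\tau$ and $\Gamma\tau$ depend continuously on the model, for locally uniform convergence and for these bounds respectively.
\end{lemma}

\begin{proof}
We proceed by induction on the level, and may assume that $\tau\in A_n$. The elements $F_x^+\tau$ and $\Gamma_{xy}^+\tau$ are obtained from lower levels by fixed multilinear operations which respect degrees, so they satisfy the statement. The polynomial parts $p_x$ and $p_{xy}$ satisfy
\[
\bPi p_x=\Pi_x\tau-\bPi F_x^+\tau,\qquad\Pi_xp_{xy}=\Pi_y\tau-\Pi_x\Gamma_{xy}^+\tau .
\]
We test these identities against $\varphi^r_x$, for fixed functions $\varphi$ dual to the monomials of degree less than $|\tau|$. We take $r=1$ in the first and $r=\min(1,\|x-y\|)$ in the second. This bounds the coefficients of $p_x$ and $p_{xy}$ as required. The same argument applies to differences of two models; note that $\bPi$ depends continuously on the model, by \eqref{eqcovariance}. Finally, $F_y=F_x\Gamma_{xy}$ gives the continuity in $x$.
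\end{proof}

\subsection{The extension theorem}

\begin{proposition}\label{propextension}
Let $Z$ be a model of order $n-1$. For $b\in B_n$, we put $G_x(b)=Z(F_x^\sharp b-b)$.
\begin{enumerate}
\item By restriction to $B_n$, the extensions of $Z$ to order $n$ correspond to the $\K[\partial]$-linear maps $u:B_n\to\cD'_+$ such that $u(b)+G(b)\in\cO^{|b|}$ for all homogeneous $b$.
\item For homogeneous $b\in B_n$ and $m\geq0$, $\Pi L^{-m}b$ is a continuous function of $(Z,\Pi b)$. If $|b|>0$, it is a continuous function of $Z$ alone.
\item There exists an extension $\ext(Z)$ which depends continuously on $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition of point 1 is necessary, as $\Pi_xb=u(b)+G_x(b)$. Assume that it holds. The map $u$ has a unique $\K[\partial]$-linear extension to $A_n$, which defines $\bPi$ on $\cT_{\leq n}$. For homogeneous $\tau=L^{-m}b$, there is a unique polynomial $p_x(\tau)$ of degree less than $|\tau|$ such that
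\[
\big(\bPi(F_x^+\tau+p_x(\tau))\big)_x\in\cO^{|\tau|}.
\]
For $m=0$, this is the assumption. Lemma \ref{lemSchauder}, applied to $w_x=\bPi F_x^+\tau$, gives the passage from $m-1$ to $m$, together with the first claim of point 2. By uniqueness, $p_x$ is $\K[\partial]$-linear and has the prescribed values on $B_n$. So \eqref{eqextension} defines the required $F_x\in\cG_n$.

For homogeneous $b\in B_n$, we have
\[
G_x(b)-G_y(b)=\Pi_y(\Gamma_{yx}^\sharp b-b).
\]
By Lemma \ref{lemGamma} and \eqref{eqcovariance}, Lemma \ref{lemreconstruction} applies with $\gamma=|b|$. It gives $\mathcal R(b)\in\cD'_+$ such that $G(b)-\mathcal R(b)$ belongs to $\cO^{|b|}$ and depends continuously on $Z$. If $|b|>0$, every extension has $u(b)=-\mathcal R(b)$. This completes point 2.

The map $\mathcal R$ need not commute with derivatives, and this is where projectivity is used. Let $\mu:E\to B_n$ be a graded surjection from a free $\K[\partial]$-module with a homogeneous basis $(e_j)$. By Theorem \ref{theoalgebra}, it has a $\K[\partial]$-linear section $\iota$. Replacing $\iota$ by its component of degree zero, we may assume that it is graded. If $\iota(b)=\sum_jq_j(\partial)e_j$, we put
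\[
u(b)=-\sum_jq_j(\partial)\mathcal R(\mu e_j).
\]
This map is $\K[\partial]$-linear. As $G_x$ is also $\K[\partial]$-linear,
\[
u(b)+G(b)=\sum_jq_j(\partial)\big(G(\mu e_j)-\mathcal R(\mu e_j)\big)\in\cO^{|b|}.
\]
The right-hand side is continuous in $Z$, so points 1 and 2 give point 3.
\end{proof}

\begin{proposition}\label{propidentification}
The map $\bPi\mapsto\bPi\pi$ is a homeomorphism from the space of maps on $\cT$ which are models of every order onto the space of geometric models. Canonical lifts are geometric models.
\end{proposition}

\begin{proof}
Let $\bPi$ be a model of order $n$. Then $\bPi\pi$ satisfies the first two axioms on the trees of level at most $n$. We define $F'_x$ on these trees by multiplicativity and by $F'_xI_a\tau=\partial^a(IF'_x\tau+p)$, where $p$ is the polynomial part of $F_x\pi I\tau$. By induction, $\pi F'_x=F_x\pi$. Hence $\bPi\pi$ is admissible, with recentred maps $\Pi_x\pi$. In particular, the topologies agree.

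Conversely, a geometric model factors as $\bPi\pi$ by Lemma \ref{lempi}. Let $F'_x$ be its recentring. Assume that $\bPi$ is a model of order $n-1$. By uniqueness, $\pi F'_x=F_x\pi$ below level $n$. If $\sigma,\sigma'$ are trees without $X$, of positive levels with sum $n$, then $\bPi F_x^\sharp\pi(\sigma\sigma')=\bPi\pi F'_x(\sigma\sigma')$. So the condition of Proposition \ref{propextension} holds, and $\bPi$ has order $n$. For $n=1$, this condition is the bound on the noises.

A canonical lift vanishes on $\cJ$ and commutes with derivatives. Assume that it gives a model of order $n-1$. For homogeneous $\sigma\in A_{<n}$, the functions $\Pi_x\sigma$ are smooth, locally uniformly in $x$, and their derivatives of degree less than $|\sigma|$ vanish at $x$. Hence $|\Pi_x\sigma(y)|\lesssim\|y-x\|^{\max(|\sigma|,0)}$. Multiplying two such bounds gives the condition of Proposition \ref{propextension}.
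\end{proof}

\begin{corollary}\label{corLV}
Let $\Lab'\subseteq\Lab$, possibly empty, and let $\xi_l\in\cD'_+\cap\cO^{\alpha_l}$ for $l\in\Lab\setminus\Lab'$. Every geometric model with labels in $\Lab'$ extends to a geometric model with labels in $\Lab$ such that $\bPi\Xi_l=\xi_l$ for $l\notin\Lab'$.
\end{corollary}

\begin{proof}
The data define a model of order $1$. For $n\geq2$, $B_n$ is the direct sum of the submodule which involves only labels of $\Lab'$ and of the submodule which involves some other label. We take for $u$ the given model on the first, and $\ext(Z)$ on the second, and we apply Proposition \ref{propextension}.
\end{proof}

\section{It\^o--Stratonovich conversion}\label{secconversion}

\subsection{The conversion map}

We define an algebra morphism $\Delta$ from $\cF$ to formal sums $\sum_\sigma\sigma\otimes\rho_\sigma$, indexed by trees $\sigma$ and with $\rho_\sigma\in\cF$, by
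\begin{gather*}
\Delta X_i=X_i\otimes1+1\otimes X_i,\qquad\Delta\Xi_{l,a}=\Xi_{l,a}\otimes1,\\
\Delta I_a\tau=(I_a\otimes\id)\Delta\tau+\sum_{c\in\N^{d+1}}\frac{X^c}{c!}\otimes I_{a+c}\tau .
\end{gather*}
This is the coaction of \cite{Hairer,BHZ}, without truncation. Up to the normalisation of monomials, the infinite sum is the transpose of the tree-compatible map of \cite[Section 4.1]{Foissy}. We write
\[
\Delta\tau=\sum_\sigma\sigma\otimes\tau/\sigma .
\]
Let $\tau$ be a tree. Then $\tau/\sigma$ has degree $|\tau|-|\sigma|$, and is a polynomial in $X$ and in derivatives of planted subtrees of $\tau$. It is nonzero for finitely many $\sigma$ of negative degree. We have $\tau/\tau=1$. Any other $\sigma$ with $\tau/\sigma\neq0$ has a smaller level than $\tau$, or is obtained from $\tau$ by lowering powers of $X$.

\begin{lemma}\label{lemDelta}
For all $\Gamma\in\cG$, $(\Gamma\tau)/\sigma=\Gamma(\tau/\sigma)$. Moreover, $\Delta\partial_i=(\partial_i\otimes\id)\Delta$.
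\end{lemma}

\begin{proof}
The second identity is immediate on generators. The first one reads $\Delta\Gamma=(\id\otimes\Gamma)\Delta$. It holds on the $X_i$ and on the noises, and is preserved by products. Assume that it holds on $\tau$, and write $\Gamma I\tau=I\Gamma\tau+p$. By Taylor's formula, $\Delta\partial^ap=\sum_c\frac{X^c}{c!}\otimes\partial^{a+c}p$. Hence
\[
\Delta\Gamma I_a\tau=(I_a\otimes\Gamma)\Delta\tau+\sum_c\frac{X^c}{c!}\otimes(I_{a+c}\Gamma\tau+\partial^{a+c}p)=(\id\otimes\Gamma)\Delta I_a\tau.\qedhere
\]
\end{proof}

\begin{definition}
Let $\bT$ be a sector. Let $\Sigma$ be the set of trees of $\bT$ of negative degree which are products of at least two generators, none of them being an $X_i$. We put $\widetilde\Lab=\Lab\sqcup\Sigma$, with $\alpha_\sigma=|\sigma|$, and denote by $\widetilde\cF$ the corresponding algebra of trees. An algebra morphism $\Phi:\cF\to\widetilde\cF$, fixing the $X_i$ and the noises, and a linear map $\Psi:\cF\to\widetilde\cF$ are defined by induction on the number of edges:
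\begin{equation}\label{eqPsi}
\Phi I_a\tau=I_a\Psi\tau,\qquad\Psi\tau=\Phi\tau+\sum_{\sigma\in\Sigma}\Xi_\sigma\,\Phi(\tau/\sigma).
\end{equation}
\end{definition}

The new degrees $\alpha_\sigma$ still satisfy the non-integrality condition. Both maps preserve degrees. By the definition of $\Sigma$, $\Psi$ fixes $1$ and the noises, and commutes with $I_a$ and with multiplication by $X_i$.

\begin{example}
Let $\sigma_c=\Xi I(X^c\Xi)$ and $\tau=\Xi I(\Xi I\Xi)$. With the convention that $\Xi_\sigma=0$ for $\sigma\notin\Sigma$,
\[
\Psi\sigma_0=\sigma_0+\Xi_{\sigma_0},\qquad\Psi\tau=\tau+\Xi\,I\Xi_{\sigma_0}+\sum_c\frac1{c!}\,\Xi_{\sigma_c}I_c\Xi+\Xi_\tau .
\]
\end{example}

\subsection{Conversion of models}

\begin{theorem}\label{theoconversion}
Let $\bPi$ be an admissible model on a sector $\bT$. There exists a geometric model $\widetilde\bPi$ on $\widetilde\cF$ such that, for all $\tau\in\bT$ and all $x$,
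\begin{equation}\label{eqconversion}
\widetilde\bPi\Psi\tau=\bPi\tau,\qquad\widetilde F_x\Psi\tau=\Psi F_x\tau .
\end{equation}
In particular, $\widetilde\Pi_x\Psi=\Pi_x$ and $\widetilde\Gamma_{xy}\Psi=\Psi\Gamma_{xy}$ on $\bT$.
\end{theorem}

\begin{proof}
We choose a well-ordering of $\bT$ which refines the lexicographic order on the triple formed by the level, the number of edges and the total degree in $X$. Then $F_x\tau-\tau$ is a combination of trees preceding $\tau$. We put $\Psi'\tau=\Psi\tau-\Xi_\tau$ if $\tau\in\Sigma$, and $\Psi'\tau=\Psi\tau$ otherwise. All the new labels appearing in $\Psi'\tau$ precede $\tau$.

By Corollary \ref{corLV}, we can start from a geometric model with labels in $\Lab$ and noises $\bPi\Xi_l$. We add the labels of $\Sigma$ in increasing order, taking unions at limit steps. An extension does not change $\widetilde F_x$ on the trees already present. Let $\tau\in\bT$. We assume that the labels preceding $\tau$ have been added, and that \eqref{eqconversion} holds for the trees preceding $\tau$.

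\emph{Planted subtrees.} Let $I_a\rho$ be a planted subtree of $\tau$, possibly $\tau$ itself. Then $\rho$ precedes $\tau$. By the induction hypothesis, $\widetilde F_x\Phi I_a\rho$ and $\Phi F_xI_a\rho$ are both equal to $I_a\Psi F_x\rho$, up to polynomials of degree less than $|I_a\rho|$. Their images under $\widetilde\bPi$ are $\widetilde\Pi_x\Phi I_a\rho$ and $\Pi_xI_a\rho$, by admissibility and the induction hypothesis. Both families are in $\cO^{|I_a\rho|}$, so the polynomials are equal. Taking derivatives and products, we obtain that $\widetilde F_x\Phi=\Phi F_x$ on $\tau$ and on every $\tau/\sigma$.

\emph{Recentring.} The maps $\widetilde F_x$ fix the noises. By the previous step and Lemma \ref{lemDelta},
\[
\widetilde F_x\Psi'\tau=\Phi F_x\tau+\sum_{\sigma\in\Sigma,\ \sigma\neq\tau}\Xi_\sigma\,\Phi\big((F_x\tau)/\sigma\big).
\]
As $(F_x\tau-\tau)/\tau=0$, this gives
\begin{equation}\label{eqrecentring}
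\widetilde F_x\Psi'\tau-\Psi'\tau=\Psi(F_x\tau-\tau).
\end{equation}
This yields the second identity of \eqref{eqconversion}, whatever the value given later to $\Xi_\tau$.

\emph{The new noise.} If $\tau$ is $1$, a generator, or of the form $X_i\rho$, the first identity of \eqref{eqconversion} follows from admissibility. Otherwise, we put $\xi_\tau=\bPi\tau-\widetilde\bPi\Psi'\tau$. It is supported in $x_0\geq0$. By \eqref{eqrecentring} and the induction hypothesis, for every $x$,
\[
\xi_\tau=\Pi_x\tau-\widetilde\Pi_x\Psi'\tau .
\]
So $\xi_\tau\in\cO^{|\tau|}$, and it is periodic by \eqref{eqcovariance}. If $|\tau|>0$, then $\xi_\tau=0$ and we are done. If $|\tau|<0$, then $\tau\in\Sigma$. Corollary \ref{corLV} extends $\widetilde\bPi$ to the label $\tau$, with $\widetilde\bPi\Xi_\tau=\xi_\tau$, and then $\widetilde\bPi\Psi\tau=\bPi\tau$.
\end{proof}

\subsection{Conversion of equations}

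We assume here that $\Sigma$ is finite. Let $f$ be a polynomial in indeterminates $\bu=(u_b)_{b\in\N^{d+1}}$ and in the noises. To the equation $Lu=f((\partial^bu)_b,\xi)$, one attaches two formal series of trees, with coefficients in $\K[\bu]$:
\begin{equation}\label{eqseries}
U=\sum_bu_b\frac{X^b}{b!}+IN,\qquad N=f\big((\partial^bU)_b,\Xi\big)=\sum_\tau f_\tau(\bu)\,\tau .
\end{equation}
By induction on the number of edges, this system has a unique solution, and this remains true when the $u_b$ are taken in any commutative algebra. The $f_\tau$ are the elementary differentials of \cite{BCCH}, divided by symmetry factors.

\begin{proposition}\label{propseries}
The series attached to $\widetilde f=f+\sum_{\sigma\in\Sigma}f_\sigma\,\Xi_\sigma$ are $\Psi U$ and $\Psi N$.
\end{proposition}

\begin{proof}
A given tree, or tensor of two trees, appears in $\Phi\tau$, $\Psi\tau$ or $\Delta\tau$ for finitely many $\tau$. So these maps extend to series. By Lemma \ref{lemDelta},
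\[
\Delta U=\sum_b\frac{X^b}{b!}\otimes\partial^bU+(I\otimes\id)\Delta N,\qquad\Delta N=f\big(((\partial^b\otimes\id)\Delta U)_b,\Xi\otimes1\big).
\]
This is \eqref{eqseries} with $u_b$ replaced by $\partial^bU$. Hence $N/\sigma=f_\sigma((\partial^bU)_b)$. Moreover, $\Phi\partial^bU=\partial^b\Psi U$. Then \eqref{eqPsi} gives $\Psi N=\widetilde f((\partial^b\Psi U)_b,\Xi)$ and $\Psi U=\sum_bu_bX^b/b!+I\Psi N$. We conclude by uniqueness.
\end{proof}

Each coefficient involves finitely many derivatives of $f$ at one point. So the proposition also holds when $f$ is a smooth function of finitely many $u_b$, substitutions being defined by Taylor's formula.

Let $\gamma>0$. We assume that the truncations in degree $U_{<\gamma+\beta}$ and $N_{<\gamma}$ are finite combinations of trees of $\bT$, which is the subcritical situation. Following Davie's definition for rough paths \cite{Davie}, a distribution $u$ on an open set is a \emph{solution} of the equation driven by $\bPi$ if there exist jets $\bu(x)$ such that, on this open set,
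\[
\big(u-\Pi_xU_{<\gamma+\beta}(\bu(x))\big)_x\in\cO^{\gamma+\beta},\qquad\big(Lu-\Pi_xN_{<\gamma}(\bu(x))\big)_x\in\cO^{\gamma}.
\]

\begin{corollary}\label{corequation}
The equation with nonlinearity $f$ driven by $\bPi$ and the equation with nonlinearity $\widetilde f$ driven by the geometric model $\widetilde\bPi$ have the same solutions.
\end{corollary}

\begin{proof}
The map $\Psi$ preserves degrees. By Theorem \ref{theoconversion} and Proposition \ref{propseries}, the local expansions of the two equations are equal, for every jet and at every point.
\end{proof}

\section{Lifts of smooth noises}\label{seclifts}

We now show that $\cJ$ and the geometric models are exactly what smooth noises produce. In this section, $\K=\C$.

\subsection{Universal relations}

\begin{notation}
For $k\in\Z^{d+1}$ and a positive integer $\lambda$, we put $e^\lambda_k(x)=\exp(i\langle\lambda\cdot k,x\rangle)$. For $\tau\in A_n$, $\bl\in\Lab^n$ and $\eta_j\in C^\infty_+$, we denote by $\tau_\bl(\eta_1,\ldots,\eta_n)$ the coefficient of $t_1\cdots t_n$ in $\bPi^\xi\tau$, where $\xi_l=\sum_{j:l_j=l}t_j\eta_j$.
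\end{notation}

\begin{lemma}\label{lemwaves}
Let $\tau\in A_n$ and $k_1,\ldots,k_n\in\Z^{d+1}$, and let $a_1,\ldots,a_n$ stay in a bounded subset of $C^\infty_+$. Then
\[
\tau_\bl(a_1e^\lambda_{k_1},\ldots,a_ne^\lambda_{k_n})=a^\lambda e^\lambda_{k_{[n]}},
\]
where $\lambda^{-N}a^\lambda$ is bounded in $C^\infty_+$, for some $N$ depending only on $\tau$. Assume that $k_S\neq0$ for all nonempty $S\subseteq[n]$, with the possible exception of $S=[n]$ if $\tau\in B_n$. Then $a^\lambda$ has, in $C^\infty_+$, the asymptotic expansion
\[
a^\lambda\sim\sum_{c_1,\ldots,c_n}\frac{\big(\partial_{z_1}^{c_1}\cdots\partial_{z_n}^{c_n}s_\bl(\tau)\big)(i\lambda\cdot k)}{c_1!\cdots c_n!}\,\partial^{c_1}a_1\cdots\partial^{c_n}a_n .
\]
\end{lemma}

\begin{proof}
The operator $L^{-1}$ acts on the amplitude of $e^\lambda_k$ by $P(i\lambda\cdot k+\partial)^{-1}$. These operators commute with derivatives. By Duhamel's formula, they are bounded for the norms $\sup_{x_0\leq T}\|\cdot\|_{L^2}$, uniformly in $\lambda$. So they are equicontinuous on $C^\infty_+$, which gives the first claim.

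If $k\neq0$, then $P(i\lambda\cdot k)=\lambda^\beta P(ik)\neq0$. Applying $P(i\lambda\cdot k+\partial)$ to $\sum_{|c|<M}\frac1{c!}(\partial^c_zP^{-1})(i\lambda\cdot k)\,\partial^ca$ gives $a+O(\lambda^{-M})$. By equicontinuity, this sum differs from $P(i\lambda\cdot k+\partial)^{-1}a$ by $O(\lambda^{-M})$. Taylor expansions of symbols are compatible with products, so the second claim follows by induction on the construction of $\tau$. If $\tau\in B_n$, then $L^{-1}$ is not applied at level $n$.
\end{proof}

\begin{corollary}\label{corchen}
Let $\tau\in\cF$. Then $\bPi^\xi\tau=0$ for all real smooth noises $\xi$ if, and only if, $\tau\in\cJ$.
\end{corollary}

\begin{proof}
$\Longleftarrow$. Canonical lifts vanish on $\cJ$.

$\Longrightarrow$. We write $\pi\tau=\sum_bX^b\tau_b$, with $\tau_b\in\C\oplus A$. Translating the noise gives $\sum_b(x+h)^b\,\bPi^\xi\tau_b(x)=0$ whenever $h_0\geq0$. So each $\bPi^\xi\tau_b$ is zero. Let $\rho\in A_n$ be a component of some $\tau_b$. By polarisation, $\rho_\bl$ vanishes on real arguments, hence on complex ones. In Lemma \ref{lemwaves}, we take amplitudes equal to $1$ for $x_0\geq1$. The Laurent polynomial $\lambda\mapsto s_\bl(\rho)(i\lambda\cdot k)$ then decays faster than any power, so it is zero. The allowed $k$ are Zariski dense, so $s_\bl(\rho)=0$. By Theorem \ref{theoalgebra}, $\rho=0$.
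\end{proof}

\subsection{Density}

A \emph{defect} of level $n$ is a $\C[\partial]$-linear map $\delta:B_n\to\cD'_+$ such that $\delta b\in\cO^{|b|}$ for all homogeneous $b$. It vanishes in positive degree. By Proposition \ref{propextension}, a defect can be added to a model of order $n$, and two extensions of the same model differ by a defect.

\begin{proposition}\label{proposcillation}
Let $\xi$ be a smooth noise, and let $\delta$ be a defect of level $n$ whose values are smooth and supported in $x_0\geq t_0$, for some $t_0>0$. Among models of order $n$, $\bPi^\xi+\delta$ belongs to the closure of the canonical lifts.
\end{proposition}

\begin{proof}
For $n=1$, this model is a canonical lift, so we assume that $n\geq2$. For each multiset of $n$ labels, we fix an ordering $\bl$. We denote by $B_\bl$ the corresponding summand of $B_n$, and put $\alpha_\bl=\sum_j\alpha_{l_j}$. Let $\mathbf B$ be a finite set of homogeneous elements of negative degree, each in some $B_\bl$. By Proposition \ref{propextension}, it is enough to find canonical lifts which converge at order $n-1$ and on $\mathbf B$.

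\emph{First step: the defect in terms of symbols.} We fix $\bl$. An element $w$ of $R^{\{0\}}[\mathsf P^{-1}]$ has \emph{weight} $m$ if $w(\lambda\cdot z)=\lambda^{-m}w(z)$. For homogeneous $b\in B_\bl$, the function
\[
h_c(b)=\frac1{c!}\,\partial_{z_1}^cs_\bl(b)\big|_{E_{\{0\}}}
\]
has weight $|b|-\alpha_\bl+|c|$. We have $h_c(\partial_ib)=h_{c-\epsilon_i}(b)$, understood as zero if $c_i=0$. Let $m_0$ be the largest integer such that $m_0+\alpha_\bl<0$. Consider linear maps $g$, from $R^{\{0\}}[\mathsf P^{-1}]$ to the functions of $C^\infty_+$ supported in $x_0\geq t_0$, which vanish in weights larger than $m_0$. For such a map,
\[
\delta_g(b)=\sum_c\partial^cg(h_c(b))
\]
is a finite sum, and $\delta_g$ is $\C[\partial]$-linear.

We construct $g$ with $\delta_g=\delta$ on $B_\bl$, by descending induction on the weight $m\leq m_0$. Assume that $g$ is zero in weights at most $m$, and that $\delta-\delta_g$ vanishes in degrees larger than $m+\alpha_\bl$. Then it vanishes on the divergences of degree $m+\alpha_\bl$. By point 3 of Theorem \ref{theoalgebra}, it factors through $h_0$ in this degree. Any linear extension of this factorisation defines $g$ in weight $m$.

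\emph{Second step: the noises.} For each $\bl$ which occurs in $\mathbf B$, let $w_1,\ldots,w_J$ be a homogeneous basis of the span of those $h_c(b)$, $b\in\mathbf B\cap B_\bl$, which have weight at most $m_0$. We choose integer points $k^\nu=(k^\nu_1,\ldots,k^\nu_n)$ of $E_{\{0\}}$, $1\leq\nu\leq J$, for all these $\bl$ at once, with two properties:
\begin{itemize}
\item Each matrix $(w_\mu(ik^\nu))_{\mu,\nu}$ is defined and invertible.
\item A nonempty sum of at most $n$ of the vectors $k^\nu_j$, with repetitions allowed, is zero only if it is one of the sums $k^\nu_1+\cdots+k^\nu_n$.
\end{itemize}
Both are nonempty Zariski open conditions, so such points exist. We define functions $a^\lambda_\nu$ by
\[
\sum_\nu w_\mu(i\lambda\cdot k^\nu)\,a^\lambda_\nu=g(w_\mu),\qquad1\leq\mu\leq J .
\]
Then $a^\lambda_\nu=O(\lambda^{m_0})$ in $C^\infty_+$. Let $\chi\in C^\infty_+$ be equal to $1$ for $x_0\geq t_0/2$. For each $\bl$ and $\nu$, we add the wave $\lambda^{\alpha_\bl-\alpha_{l_1}}a^\lambda_\nu e^\lambda_{k^\nu_1}$ to $\xi_{l_1}$, and the wave $\lambda^{-\alpha_{l_j}}\chi e^\lambda_{k^\nu_j}$ to $\xi_{l_j}$ for $j\geq2$. Every wave added to $\xi_l$ has amplitude $O(\lambda^{-\alpha_l})$. Let $\bPi^\lambda$ be the canonical lift of the new noise.

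We expand by multilinearity. On $\cT_{\leq n-1}\oplus B_n$, we obtain
\[
\bPi^\lambda=\bPi^\xi+\delta^\lambda+W^\lambda .
\]
Here $W^\lambda\tau$ is a finite sum of terms $a^\lambda e^\lambda_k$, with $k\neq0$ and $a^\lambda=O(\lambda^N)$ in $C^\infty$. The map $\delta^\lambda$ collects the terms which contain the $n$ waves of one point $k^\nu$, so it is zero below level $n$. For $b\in\mathbf B\cap B_\bl$, Lemma \ref{lemwaves} gives
\[
\delta^\lambda b\sim\sum_c\sum_\nu h_c(b)(i\lambda\cdot k^\nu)\,\partial^ca^\lambda_\nu .
\]
The terms of weight at most $m_0$ add up to $\delta_gb$, and the others tend to zero. So $\delta^\lambda b\to\delta b$ in $C^\infty_+$.

\emph{Third step: convergence.} We prove by induction on $m\leq n$ the convergence of $\Pi^\lambda b$, for homogeneous $b\in B_m$ of negative degree, with $b\in\mathbf B$ if $m=n$. By Proposition \ref{propextension}, the induction hypothesis gives convergence at order $m-1$. By Lemma \ref{lemGamma}, $F^\lambda_xb\to F_xb$ locally uniformly. In
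\[
\Pi^\lambda_xb=\bPi^\xi F^\lambda_xb+\delta^\lambda b+W^\lambda F^\lambda_xb,
\]
the sum of the first two terms converges locally uniformly to the expected limit. As $|b|<0$, it converges in $\cO^{|b|}$. It remains to show that the last term tends to zero in this space. We fix $\gamma'<|b|$ and a small $\varepsilon>0$.

At a scale $r\geq\lambda^{-1+\varepsilon}$, integration by parts bounds $\langle W^\lambda F^\lambda_xb,\varphi^r_x\rangle$ by a multiple of $\lambda^N(\lambda r)^{-M}$, for any $M$. This tends to zero uniformly for large $M$. At smaller scales, it is enough to prove that
\begin{equation}\label{eqpointwise}
|\Pi^\lambda_xb(y)|\lesssim\lambda^{-|b|+C\varepsilon}\qquad\text{for }\|y-x\|\lesssim\lambda^{-1+\varepsilon},
\end{equation}
with $C$ independent of $\varepsilon$. Indeed, these scales then contribute $O(\lambda^{(1-\varepsilon)\gamma'-|b|+C\varepsilon})$ to the seminorm, which tends to zero for small $\varepsilon$.

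For $m=1$, \eqref{eqpointwise} follows from the size of the amplitudes. For $m\geq2$, as $\Pi^\lambda_x$ is multiplicative, it is enough to prove it for homogeneous $\sigma\in A_{<m}$ in place of $b$. Let $v=\Pi^\lambda_x\sigma$ and $r=\lambda^{-1-\varepsilon}$. We have $|\partial^av|\lesssim\lambda^{N+|a|}$ for all $a$. So if $\varphi$ has integral $1$ and enough vanishing moments, $v(y)-\langle v,\varphi^r_y\rangle$ is smaller than any prescribed power of $\lambda$. Finally, the bounds at order $m-1$ are uniform in $\lambda$, so
\[
|\langle v,\varphi^r_y\rangle|=|\langle\Pi^\lambda_y\Gamma^\lambda_{yx}\sigma,\varphi^r_y\rangle|\lesssim r^{|\sigma|-\varepsilon}+\sum_{\zeta<|\sigma|}\|y-x\|^{|\sigma|-\zeta-\varepsilon}r^{\zeta-\varepsilon}\lesssim\lambda^{-|\sigma|+C\varepsilon},
\]
where $\zeta$ runs over a finite set depending only on $\sigma$.
\end{proof}

\begin{theorem}\label{theodensity}
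An admissible model on the set of all trees is geometric if, and only if, it belongs to the closure of the canonical lifts of smooth complex noises.
\end{theorem}

\begin{proof}
$\Longleftarrow$. Canonical lifts are geometric. This is a closed condition, as $\bPi\tau$ depends continuously on the model.

$\Longrightarrow$. By Proposition \ref{propidentification}, it is enough to prove that canonical lifts are dense among models of order $n$. We proceed by induction on $n$. Such a model is $\ext(Z)+\delta$, where $Z$ is its restriction and $\delta$ is a defect. This expression is continuous in $Z$, so we may assume that $Z$ is the canonical lift of a noise $\xi$. The model is then $\bPi^\xi+\delta'$, for another defect $\delta'$.

Let $\varrho\in C_c^\infty$ have integral $1$ and support in $x_0>0$. Then $\varrho^\varepsilon*\delta'$ is a defect to which Proposition \ref{proposcillation} applies. For $\gamma''<|b|<0$, we have
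\[
|\langle\varrho^\varepsilon*\delta'b-\delta'b,\varphi^r_x\rangle|\lesssim\min(1,\varepsilon/r)\,r^{\gamma''},
\]
so $\varrho^\varepsilon*\delta'b\to\delta'b$ in $\cO^{|b|}$. By Proposition \ref{propextension}, $\bPi^\xi+\varrho^\varepsilon*\delta'$ converges to $\bPi^\xi+\delta'$.
\end{proof}

\section{Examples}\label{secexamples}

\subsection{Paths}

Let $d=0$. By \eqref{eqshuffle}, the ladders $I(\Xi_{l_n}I(\cdots I\Xi_{l_1}))$ multiply in $A$ by the shuffle product. Consider one noise, of degree slightly less than $-1/2$, and a sector for which $\Sigma$ consists of $\sigma=\Xi I\Xi$. Let $B$ be a Brownian motion, extended by zero to negative times. Its It\^o model has $\bPi\sigma=\partial_0\int_0^{x_0}B\,dB$. In $A$, we have $\sigma=\frac12\partial_0(I\Xi)^2$, and $(I\Xi)^2$ has positive degree. So every geometric model above $\partial_0B$ sends $\sigma$ to $\frac12\partial_0(B^2)$. Hence $\xi_\sigma=-\frac12$ on $x_0>0$. For $f=g(u)\Xi$, we have $f_\sigma=gg'$, and Corollary \ref{corequation} is the classical It\^o--Stratonovich formula.

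\subsection{The heat operator}

Let $d=1$ and $P(\omega,k)=\omega-k^2$. The trees $\sigma_1=\Xi I\Xi$ and $\sigma_2=(I_{\epsilon_1}\Xi)^2$ both appear in the generalised KPZ equation. Their symbols are
\[
\frac{P(z_1)+P(z_2)}{P(z_1)P(z_2)}\qquad\text{and}\qquad\frac{2k_1k_2}{P(z_1)P(z_2)}.
\]
They agree on $z_1+z_2=0$. Accordingly, $\sigma_1-\sigma_2=\frac12L\big((I\Xi)^2\big)$ is a divergence. If $I\Xi$ has positive degree, every geometric model satisfies $\bPi\sigma_1-\bPi\sigma_2=\frac12L(v^2)$, where $v=L^{-1}\xi$. For an admissible model with $\sigma_1,\sigma_2\in\Sigma$, Theorem \ref{theoconversion} therefore gives
\[
\xi_{\sigma_1}-\xi_{\sigma_2}=\bPi\sigma_1-\bPi\sigma_2-\tfrac12L(v^2).
\]
This difference does not depend on the choices made, and is the analogue of the It\^o correction.

The tree $\sigma_2$ also shows that Theorem \ref{theodensity} fails for real noises. If real canonical lifts converge, then the corresponding functions $\partial_1v$ remain bounded in $L^2_{\mathrm{loc}}$, so their limit is locally square integrable. By Corollary \ref{corLV}, geometric models exist above noises for which this is false, such as space-time white noise.

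\section{Appendix: reconstruction and Schauder estimates}

The following statements are variants of \cite[Theorem 3.10 and Lemma 5.19]{Hairer}, and the telescopic sum in the last proof is of the kind used in \cite{CZ}. We fix $\gamma\notin\Z$. Estimates are understood for every $\gamma'<\gamma$ close to $\gamma$, locally uniformly in the points, and uniformly for $\varphi$ in a bounded set. All the constructions are linear, and each bound uses finitely many seminorms of the data. Hence they are continuous.

\begin{lemma}\label{lemsum}
Let $\theta>0$, and let $h_{j,x}$, $j\geq0$, be smooth functions such that, for all $a$,
\begin{align*}
|\partial^ah_{j,x}(y)|&\lesssim2^{j(|a|-\gamma')}&&\text{if }\|y-x\|\lesssim2^{-j},\\
|\langle h_{j,x},\varphi^r_x\rangle|&\lesssim(2^jr)^{-\theta}r^{\gamma'}&&\text{if }2^{-j}\leq r\leq1 .
\end{align*}
There exist polynomials $q_x$ of degree less than $\gamma$ such that $(\sum_jh_{j,x}-q_x)_x\in\cO^\gamma$.
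\end{lemma}

\begin{proof}
We assume that $[\gamma',\gamma]$ contains no integer. Let $q_{j,x}$ be the Taylor polynomial of $h_{j,x}$ at $x$, of degree less than $\gamma$. By the first bound, $q_x=\sum_jq_{j,x}$ converges. We test $h_{j,x}-q_{j,x}$ against $\varphi^r_x$. If $2^jr\geq1$, the result is at most a multiple of
\[
r^{\gamma'}\Big((2^jr)^{-\theta}+\sum_{|a|<\gamma}(2^jr)^{|a|-\gamma'}\Big).
\]
If $2^jr<1$, Taylor's formula bounds it by a multiple of $r^{\gamma'}(2^jr)^{m-\gamma'}$, where $m$ is the least nonnegative integer larger than $\gamma$. Both geometric sums are $O(r^{\gamma'})$.
\end{proof}

A family of functions which is locally bounded in $C^\infty$ can always be included in $h_{0,x}$.

\begin{lemma}\label{lemSchauder}
Let $(w_x)$ be a locally bounded family of distributions with $Lw_x=f_x+p_x$, where $f\in\cO^{\gamma-\beta}$ and $(p_x)$ is a locally bounded family of polynomials of bounded degree. There exist polynomials $q_x$ of degree less than $\gamma$ such that $(w_x-q_x)_x\in\cO^\gamma$.
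\end{lemma}

\begin{proof}
The operator $L$ is hypoelliptic. Truncating its fundamental solution gives a compactly supported distribution $H$ with $LH=\delta_0-\rho$, where $\rho\in C_c^\infty$. Let $\eta=H-2^{-\beta}H^{1/2}$, the exponent denoting rescaling. Then $L\eta=\rho^{1/2}-\rho$, so $\eta\in C_c^\infty$, and $H=\sum_j2^{-j\beta}\eta^{2^{-j}}$. We have $w_x=H*f_x+H*p_x+\rho*w_x$. The last two terms are locally bounded in $C^\infty$. The functions $h_{j,x}=2^{-j\beta}\eta^{2^{-j}}*f_x$ satisfy the hypotheses of Lemma \ref{lemsum} with $\theta=\beta$, by the bounds on $f_x$ at the scales $2^{-j}$ and $r$ respectively.
\end{proof}

\begin{lemma}\label{lemreconstruction}
Let $(G_x)$ be a continuous family of distributions such that, for some $\zeta<\gamma$,
\[
|\langle G_x-G_y,\varphi^r_y\rangle|\lesssim r^\zeta(r+\|x-y\|)^{\gamma'-\zeta}.
\]
Assume that $G_x=0$ for $x_0<0$, and that $G_{x+h}(\cdot+h)=G_x$ for every period $h$. There exists $u\in\cD'_+$ such that $(u-G_x)_x\in\cO^\gamma$.
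\end{lemma}

\begin{proof}
Let $M$ be a positive integer larger than $-\zeta$. Let $\varrho\in C_c^\infty$ be supported in $x_0>0$, with integral $1$ and vanishing moments of orders $1$ to $M$. We put $\varrho_j=\varrho^{2^{-j}}$, $\psi_j=\varrho_{j+1}-\varrho_j$ and $\chi_j=\varrho_{j+1}+\varrho_j$, so that $\delta_0=\varrho*\varrho+\sum_j\psi_j*\chi_j$. Let
\[
g_j(y)=(\chi_j*G_y)(y),\qquad g_{j,x}=g_j-\chi_j*G_x,\qquad h_{j,x}=\psi_j*g_{j,x}.
\]
By assumption, $|g_{j,x}(y)|\lesssim2^{-j\zeta}(2^{-j}+\|y-x\|)^{\gamma'-\zeta}$. By the vanishing of moments, the convolution of $\varphi^r_x$ with the reflection of $\psi_j$ has $L^1$ norm $O((2^jr)^{-M})$ for $2^jr\geq1$. So Lemma \ref{lemsum} applies with $\theta=M+\zeta$. The series $v=\sum_j\psi_j*g_j$ converges, and
\[
v-G_x=\sum_jh_{j,x}-\varrho*\varrho*G_x .
\]
We obtain polynomials $q_x$ with $(v-G_x-q_x)_x\in\cO^\gamma$. If $\gamma<0$, they are zero and we take $u=v$.

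If $\gamma>0$, we write
\[
q_y-q_x=(v-G_x-q_x)-(v-G_y-q_y)+(G_x-G_y),
\]
and we test at the point $y$, at the scale $\min(1,\|x-y\|)$. This gives $|q_y(y)-q_x(y)|\lesssim\|x-y\|^{\gamma'}$. So $w(y)=q_y(y)$ is continuous and $(w-q_x)_x\in\cO^\gamma$. We take $u=v-w$.

The construction commutes with translations by periods. Finally, the $g_j$ vanish on negative times, hence so do $v$ and $w$.
\end{proof}

\end{document}
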